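\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,tikz-cd,hyperref}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\cA}{\mathcal A}\newcommand{\cC}{\mathcal C}\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}\newcommand{\cJ}{\mathcal J}\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}\newcommand{\cO}{\mathcal O}\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}\newcommand{\cS}{\mathcal S}
\newcommand{\uS}{\underline{\mathcal S}_G}
\newcommand{\FF}{\mathbb F}\newcommand{\EE}{\mathbb E}\newcommand{\TT}{\mathbb T}\newcommand{\ZZ}{\mathbb Z}
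\newcommand{\Op}{\mathrm{Op}}\newcommand{\Span}{\mathrm{Span}}\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\Map}{\mathrm{Map}}\newcommand{\Res}{\mathrm{Res}}\newcommand{\id}{\mathrm{id}}
\newcommand{\Mon}{\mathrm{Mon}}\newcommand{\uMon}{\underline{\mathrm{Mon}}}
\newcommand{\uMod}{\underline{\mathrm{Mod}}}\newcommand{\CMon}{\mathrm{CMon}}
\newcommand{\triv}{\mathrm{triv}}\newcommand{\Comm}{\mathrm{Comm}}\newcommand{\Ab}{\mathrm{Ab}}
\newcommand{\Sm}{\mathrm{Sm}}\newcommand{\Aff}{\mathrm{Aff}}

\begin{document}
\title{Idempotent equivariant operads and a general Eckmann-Hilton argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every finite group $G$, we determine all smashing localizations of the $\infty$-category of $G$-operads, with no hypothesis on colors, unary operations or units.
There are finitely many, and they correspond to the weak indexing categories which satisfy left cancellation.
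For the trivial group there are exactly three.
For every other group the list contains operads which are not almost-unital, and every strongly $p$-embedded subgroup gives rise to one.

The main tool is an Eckmann-Hilton theorem for the Lurie tensor product of presentable $G$-$\infty$-categories.
It extends the connectivity theorems of Schlank-Yanovski and Stewart from operads to all pointed algebraic theories.
It also yields the delooping theorem for $G$-spaces in a range of regular slice degrees which Stewart suspected.
\end{abstract}

\maketitle

\section*{Introduction}
The Eckmann-Hilton argument compares two interchanging multiplications by applying them to a square matrix with units off the diagonal.
In the presence of a group action, the off-diagonal entries can have smaller stabilizers than the diagonal ones.
The argument may then apply to structures which have no unit.

\begin{example}\label{ex:intro}
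Let $A$ be a commutative monoid with an involution, and let $X$ be a set with a map $r\colon X\to A^{C_2}$.
Consider operations $X\times A\to X$ with $x\cdot 0=x$ and $r(x\cdot a)=rx+a+\bar a$.
Such an operation has arity $*\sqcup [C_2/e]$, and may be read as ``$x$ plus the transfer of $a$.''
The set $X$ has no zero, and may be empty.
The interchange law for two such operations is
\[
(x\cdot a)*(b+c+c')=(x*b)\cdot(a+c+\overline{c'}).
\]
Setting $a=b=c'=0$ gives $x*c=x\cdot c$.
\end{example}

This article finds all operadic structures for which such an argument holds coherently.
Fix a finite group $G$.
Let $\Op_G$ be the $\infty$-category of colored $G$-operads of Nardin-Shah \cite{NS}, with Stewart's Boardman-Vogt tensor product \cite{St2,St3}.
A $G$-operad $\cO$ with a color $e\colon\triv\to\cO$ is \emph{idempotent} if $\cO\otimes e\colon\cO\to\cO\otimes\cO$ is an equivalence.
This says that every $\cO$-algebra carries a unique second $\cO$-algebra structure interchanging with the first.
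Idempotent $G$-operads are equivalent to smashing localizations of $\Op_G$ \cite[\S4.8.2]{HA}.

Recall that a weak indexing category $I$ is a class of maps of finite $G$-sets which specifies a collection of arities.
The weak $\cN_\infty$-operad $\cN_I$ has a contractible space of operations in these arities, and no other operations.
Stewart proved that the idempotent \emph{almost-unital} $G$-operads are the $\cN_I$ with $I$ almost-unital \cite[Cor.~E]{St4}.
We call $I$ \emph{cancellative} if $g\in I$ and $gf\in I$ imply $f\in I$.

\begin{maintheorem}\label{thm:A}
A $G$-operad is idempotent if and only if it is equivalent to $\cN_I$ for a cancellative weak indexing category $I$.
\end{maintheorem}

The connectivity estimate behind Theorem~\ref{thm:A} does not involve operads.
Let $I$ be cancellative.
Call a presentable $G$-$\infty$-category $\cC$ \emph{$I$-pointed} if $\cC_H$ is pointed whenever the empty $H$-set is $I$-admissible.
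Such a $\cC$ has Wirthm\"uller maps $\coprod_{s\in S}X_s\to\prod_{s\in S}X_s$ for all admissible $S$, and is \emph{$I$-semiadditive} if they are equivalences.

\begin{maintheorem}[General Eckmann-Hilton argument]\label{thm:B}
Let $I$ be cancellative, and let $\cC$ and $\cD$ be $I$-pointed presentable $G$-$\infty$-categories.
\begin{enumerate}
\item If the admissible Wirthm\"uller maps of $\cC$ are $k$-connected and those of $\cD$ are $\ell$-connected, where $k,\ell\geq-2$, then $\tau_{\leq k+\ell+2}(\cC\otimes\cD)$ is $I$-semiadditive.
\item Suppose that $\cC$ and $\cD$ are algebraic, that is, defined by finite product conditions.
Then $\cC\otimes\cD$ is algebraic.
For $k\geq0$, the hypothesis on $\cC$ in \textup{(1)} holds if and only if $\tau_{\leq k}\cC$ is $I$-semiadditive.
\end{enumerate}
\end{maintheorem}

As far as we know, both theorems are new already for the trivial group.
For example, let $\cC$ be the $\infty$-category of models of any pointed Lawvere theory with a unital binary operation, such as groups, loops or Lie rings.
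Theorem~\ref{thm:B} shows that $\tau_{\leq n-2}(\cC^{\otimes n})$ is semiadditive, which is a form of the Baez-Dolan stabilization hypothesis \cite{BD} for $\cC$.

For operads, we obtain a necessary and sufficient condition for stabilization.
Call a $G$-operad \emph{weakly reduced} if it has one color, contractible spaces of unary operations, and empty or contractible spaces of nullary operations.
Its \emph{support} is the weak indexing category of arities in which it has operations.
It is \emph{$k$-connected} if its nonempty structure spaces are.

\begin{maintheorem}\label{thm:C}
Let $\cO$ and $\cP$ be weakly reduced $G$-operads with support $I$.
\begin{enumerate}
\item Suppose that $I$ is cancellative, $\cO$ is $k$-connected and $\cP$ is $\ell$-connected, where $k,\ell\geq-1$.
Then $\cO\otimes\cP$ is weakly reduced, has support $I$, and is $(k+\ell+2)$-connected.
\item The following conditions are equivalent:
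\begin{enumerate}
\item $I$ is cancellative;
\item for all $n\geq1$, the $n$th tensor power of $\cO$ is weakly reduced and $(n-2)$-connected;
\item for some $n$ and all $H\leq G$, the forgetful functor from $H$-coefficient systems of sets with $n+1$ interchanging $\cO$-monoid structures to those with $n$ is an equivalence.
\end{enumerate}
\end{enumerate}
\end{maintheorem}

\subsection*{Corollaries}
The list in Theorem~\ref{thm:A} has the following features.

\begin{maincorollary}\label{cor:D}
\leavevmode
\begin{enumerate}
\item The idempotent $\infty$-operads are exactly $\triv$, $\EE_0$ and $\EE_\infty$.
\item $\Op_G$ has finitely many smashing localizations.
For cancellative $I$ and $J$ we have $\cN_I\otimes\cN_J\simeq\cN_{I\vee J}$.
\item If $G\neq e$, then some idempotent $G$-operad is not almost-unital.
\item If $M<G$ is strongly $p$-embedded, then some idempotent $G$-operad has a norm from $M$ to $G$, but no unit at any subgroup of order divisible by $p$.
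\end{enumerate}
\end{maincorollary}

Part (3) corrects the ``only if'' assertion of \cite[Cor.~D]{St3}, according to which $\cN_I\otimes\cN_I$ is a weak $\cN_\infty$-operad only for almost essentially unital $I$.
Example~\ref{ex:intro} is the smallest counterexample.
We use other parts of \cite{St3}, but not that assertion.

In the remark after \cite[Cor.~F]{St4}, Stewart observes that the strong nonequivariant delooping theorem \cite[Thm.~5.2.2]{SY} fails for $G$-spaces in a range of Postnikov degrees.
She suspects that a version holds for regular slice degrees, and we confirm this.
Write $\rho_H$ for the real regular representation.
Following the stable criterion of Hill-Yarnall \cite{HY}, say that a pointed $G$-space $X$ \emph{lies in slice degrees $[k,\ell]$} if, for all $H\leq G$,
\[
X^H\text{ is }(\lceil k/|H|\rceil-1)\text{-connected},\qquad\text{and}\qquad\Map_*^H(S^{m\rho_H},X)\simeq*\ \text{ whenever } m|H|>\ell.
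\]

\begin{maintheorem}\label{thm:E}
Let $\cO$ be a reduced $d$-connected $G$-operad with support $I$, where $d\geq-1$, and let $k\geq1$.
The forgetful functor from $\cN_I$-monoids to $\cO$-monoids is an equivalence on the full subcategories of $G$-spaces in slice degrees $[k,2k+d]$.
\end{maintheorem}

For instance, suppose that $\cO$ has operations of every arity.
Then a single $\cO$-monoid structure on a $G$-space in slice degrees $[k,2k-1]$ extends uniquely to a $G$-commutative monoid structure.
By \cite{Na}, the space is then the infinite loop space of a genuine $G$-spectrum.

\subsection*{Philosophy}
Stewart asks for a universal and operadic reason for the appearance of $\cN_\infty$-operads, and gives one among almost-unital operads \cite{St4}.
Theorem~\ref{thm:A} answers the question among all $G$-operads.
The cancellative weak indexing categories are the ones closed under diagonals, that is, the ones which are \emph{inductible} in the sense of Cnossen-Lenz-Linskens \cite{CLL}.
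This is the condition needed to define norm maps from colimits to limits.
So every idempotent $G$-operad comes from a notion of ambidexterity.

\subsection*{The strategy}
To prove Theorem~\ref{thm:B}, we show that inverting the pushout-product of two Wirthm\"uller maps produces a natural counital comultiplication on $X\boxtimes Y$.
This forces semiadditivity.
Theorem~\ref{thm:C} follows by computing the Wirthm\"uller maps of free monoids.

For Theorem~\ref{thm:A}, we test an idempotent operad on algebras concentrated at a single subgroup.
The delicate step is to exclude an operad in which some color has a constant but the distinguished color does not.
For this we use a tower of operads in groupoids over the operad of commutative Smith ideals.

\subsection*{Earlier work}
Theorem~\ref{thm:C}(1) is due to Schlank-Yanovski \cite{SY} for the trivial group and to Stewart \cite{St4} for almost-unital $I$.
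The idea of measuring an operad by its Wirthm\"uller maps is theirs.
Their proofs use the map to the commutative operad, and ours does not rely on their connectivity theorems.
The join formula in Corollary~\ref{cor:D} was conjectured for indexing systems by Blumberg-Hill \cite{BH} and proved in the unital case in \cite{St3}.

Cnossen-Lenz-Linskens \cite{CLL} prove that $I$-commutative monoids give the universal $I$-semiadditive category for every inductible $I$.
This is the counterpart for categories of the ``if'' direction of Theorem~\ref{thm:A}; the main content of that theorem is the converse.
Ordinary categories with surjective Wirthm\"uller maps are studied as \emph{unital categories} in \cite{BB}.
The connectivity calculus of pushout-products is as in \cite{ABFJ}.

\section{Preliminaries}
We fix notation and state the foundational results that we use.
A map of spaces is $k$-connected if its fibers are.
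A map in an $\infty$-category is $k$-connected if it is left orthogonal to all $k$-truncated maps.

\subsection{Preliminaries on weak indexing categories}
A \emph{weak indexing category} \cite{St1} is a wide, pullback-stable subcategory $I$ of the category $\FF_G$ of finite $G$-sets which contains a coproduct of maps if and only if it contains each of them.
A finite $H$-set $S$ is \emph{admissible} if $G\times_HS\to G/H$ lies in $I$.
Thus $R\to S$ lies in $I$ if and only if each fiber $R_s$ is an admissible $G_s$-set.
The \emph{unit family} $\upsilon(I)$ consists of the subgroups $H$ for which $\emptyset_H$ is admissible.
One calls $I$ \emph{almost-unital} if $*_H$ is the only admissible $H$-set for each $H\notin\upsilon(I)$.

\begin{lemma}\label{lem:cancel}
$I$ is cancellative if and only if $H\in\upsilon(I)$ whenever some admissible $H$-set has two distinct fixed points.
\end{lemma}
\begin{proof}
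A wide pullback-stable subcategory is left cancellable if and only if it is closed under diagonals, as one sees by factoring a map through its graph.
The fibers of $S\to S\times_TS$ are points, except over the pairs $(s,s')$ with $s\neq s'$.
There the fiber is the empty $(G_s\cap G_{s'})$-set.
\end{proof}

\begin{example}\label{ex:IK}
For a set $\cK$ of subgroups, let $I(\cK)$ consist of the maps which are bijective on $K$-fixed points for all $K\in\cK$.
This is a cancellative weak indexing category.
Its unit family consists of the subgroups containing no conjugate of a member of $\cK$.
\end{example}

\subsection{Preliminaries on presentable $G$-$\infty$-categories}
Let $\cC$ be a $G$-$\infty$-category, with value $\cC_H$ at $G/H$, and let $S$ be a finite $H$-set.
An \emph{$S$-tuple} $X=(X_s)$ is an object of $\cC_S=\prod_{[s]\in S/H}\cC_{H_s}$.
The indexed coproduct $\coprod X$ and product $\prod X$ are given by the adjoints of the diagonal $\cC_H\to\cC_S$.
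We write $u_s\colon X_s\to\coprod X$ and $p_s\colon\prod X\to X_s$ for the structure maps.
Restriction functors are suppressed: a formula involving $s,t\in S$ is read in $\cC_{H_s\cap H_t}$.

We call $\cC$ \emph{presentable} if each $\cC_H$ is, and the restriction functors preserve colimits and have left adjoints satisfying the double coset formula.
Continuity and cocontinuity of $G$-functors include indexed products and coproducts.
We use the following facts from \cite{MW}.
\begin{enumerate}
\item[(P1)] There is a tensor product of presentable $G$-$\infty$-categories, compatible with restriction to subgroups, whose unit is the $G$-$\infty$-category $\uS$ of $G$-spaces.
Precomposition with $\boxtimes\colon\cC\times\cD\to\cC\otimes\cD$ identifies cocontinuous $G$-functors $\cC\otimes\cD\to\cE$ with the full subcategory of $G$-functors $\cC\times\cD\to\cE$ which are cocontinuous in each variable.
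\item[(P2)] $\cC\otimes\cD$ is the $G$-$\infty$-category of continuous $G$-functors $Z\colon\cC^{\mathrm{op}}\to\cD$, and $\Map(X\boxtimes Y,Z)\simeq\Map(Y,Z(X))$.
\item[(P3)] A set of morphisms of $\cC$ which is stable under restriction and conjugation determines a \emph{localization} $\cC\to\cE$.
This is a $G$-left adjoint to the inclusion of the objects all of whose restrictions are local.
The truncation $\cC\to\tau_{\leq n}\cC$ is an example.
\end{enumerate}

\begin{definition}
A presentable $\cC$ is \emph{$S$-pointed} if $\cC_{H_s\cap H_t}$ is pointed for all $s\neq t$ in $S$.
In this case, define $\epsilon_t\colon\coprod X\to X_t$ by $\epsilon_tu_t=\id$ and $\epsilon_tu_s=0$ for $s\neq t$.
The \emph{Wirthm\"uller map} $W_X\colon\coprod X\to\prod X$ is defined by $p_tW_X=\epsilon_t$.
\end{definition}

The same formulas in a functor category make $\epsilon_t$ and $W$ natural in $X$, compatibly with restriction.
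If $I$ is cancellative, Lemma~\ref{lem:cancel} shows that an $I$-pointed $\cC$ is $S$-pointed for every admissible $S$.

\begin{definition}
A \emph{finite product sketch} is a small $G$-$\infty$-category $\TT$ with a set of cones $(t\to t_s)_{s\in S}$ on finite $H$-sets $S$, stable under restriction and conjugation.
Let $\uMod_\TT(\cD)$ be the $G$-$\infty$-category of $G$-functors $\TT\to\cD$ which send these cones to indexed products.
We call $\cC$ \emph{algebraic} if $\cC\simeq\uMod_\TT(\uS)$ for some $\TT$.
The \emph{values} of $X\in\cC_H$ are then the spaces $X(t)^K$, for $K\leq H$ and $t\in\TT_K$.
\end{definition}

An algebraic $\cC$ is presentable by (P3).
Limits, sifted colimits and truncations in $\cC_H$ are computed on values, since they commute with finite indexed products of $G$-spaces.
In particular, each value is a corepresentable functor, and truncation preserves indexed products.
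For presentable $\cD$ we have
\begin{equation}\label{eq:sketch}
\cD\otimes\uMod_\TT(\uS)\simeq\uMod_\TT(\cD).
\end{equation}
Indeed, by (P2) both sides consist of the $G$-functors $\cD^{\mathrm{op}}\times\TT\to\uS$ which are continuous in the first variable and models in the second.

\subsection{Preliminaries on $G$-operads}
We regard a $G$-operad as a functor $\cO^\otimes\to\Span(\FF_G)$, as in \cite{BHS,St2}.
Backward maps have cocartesian lifts, called \emph{inert}.
Morphisms over forward maps are called \emph{active}, and each morphism factors uniquely as an inert morphism followed by an active one.
The fiber $\cO_H$ over $G/H$ is the $\infty$-category of \emph{$H$-colors}.
An object $x$ over $S$ is the product in $\cO^\otimes$ of colors $x_s$, one for each orbit of $S$.

An \emph{$H$-operation} is an active morphism to an $H$-color.
Its arity is a finite $H$-set, whose fixed points we call the \emph{fixed inputs}.
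A \emph{constant} is an operation of empty arity, and $\cO$ is \emph{unital} if every color has a contractible space of constants.
If $\cO_H\simeq*$ for all $H$, we write $\cO(S)$ for the space of operations of arity $S$.
\emph{Reduced} means weakly reduced and unital.

We use the following facts from \cite{NS,St2,St3}; see also the summary in \cite[\S1.3]{St4}.
\begin{enumerate}
\item[(O1)] $\Op_G$ is presentably symmetric monoidal with unit $\triv$, and restriction to a subgroup is symmetric monoidal.
A map $\cO\otimes\cP\to\cQ$ is a \emph{bifunctor}: a functor $\cO^\otimes\times\cP^\otimes\to\cQ^\otimes$ over the cartesian product of $G$-sets which preserves inert morphisms.
For $G=e$ this is the theory of \cite{HA}.
\item[(O2)] The subcategory of spans whose forward leg lies in $I$ is a subterminal $G$-operad $\cN_I$.
As $I$ is closed under products, there is a map $\cN_I\otimes\cN_I\to\cN_I$.
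We write $\Comm$ for the terminal $G$-operad.
\item[(O3)] The free $G$-operad $\EE_0$ on a $G$-color with a constant is idempotent, and its local objects are the unital $G$-operads.
\item[(O4)] Let $\cD$ have finite indexed products.
The $\cO$-algebras for the cartesian structure on $\cD$ form the $G$-$\infty$-category $\uMon_\cO(\cD)$ of models of a finite product sketch, and $\uMon_{\cO\otimes\cP}(\cD)\simeq\uMon_\cO\uMon_\cP(\cD)$.
The $\cO$-monoids in coefficient systems valued in an $\infty$-category $\cA$ are the finite-product-preserving functors $\cO^\otimes\to\cA$.
\item[(O5)] If $G\in\upsilon(I)$, if $\cO$ is unital and maps to $\cN_I$, and if $\cD$ is $I$-semiadditive, then an $\cO$-monoid in $\cD$ is the same as a $G$-functor from the $G$-$\infty$-category of colors of $\cO$ to $\cD$.
\end{enumerate}
For (O4) and (O5), see in particular \cite[Thms.~A and B]{St3}.

\section{Connectivity and Eckmann-Hilton arguments}
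We first prove a form of Theorem~\ref{thm:B} for an arbitrary localization, and then specialize to truncations.

\subsection{Pushout-products of Wirthm\"uller maps}
Fix a finite $G$-set $S$.
The following lemma is an indexed version of \cite[Prop.~2.4.3.19]{HA}.

\begin{lemma}\label{lem:criterion}
Let $\cE$ be presentable and $S$-pointed.
Suppose that there is a natural transformation of $G$-functors $\eta\colon Z\to\coprod_{s\in S}Z$ such that $\theta_t=\epsilon_t\eta$ is a natural equivalence for each $t\in S$.
Then $W_X$ is an equivalence for every $S$-tuple $X$ in $\cE$.
\end{lemma}
\begin{proof}
Put $V=(\coprod_sp_s)\circ\eta\colon\prod X\to\coprod_s\prod X\to\coprod X$.
Naturality of $\epsilon_t$ and $\eta$ gives
\[
p_tWV=\epsilon_t\Big(\coprod_sp_s\Big)\eta=p_t\theta_t=\theta_tp_t,
\qquad
VWu_t=\Big(\coprod_s\epsilon_su_t\Big)\eta=u_t\epsilon_t\eta=u_t\theta_t.
\]
Hence $WV=\prod\theta_t$ and $VW=\coprod\theta_t$ are both equivalences.
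\end{proof}

Write $f\mathbin\square g$ for the pushout-product with respect to $\boxtimes$.

\begin{theorem}\label{thm:core}
Let $\cC$ and $\cD$ be presentable and $S$-pointed, and let $L\colon\cC\otimes\cD\to\cE$ be a localization.
Suppose that $L$ inverts $W_X\mathbin\square W_Y$ for all $H\leq G$ and all $\Res_HS$-tuples $X$ in $\cC$ and $Y$ in $\cD$.
Then $\cE$ is $S$-pointed, and its $S$-indexed Wirthm\"uller maps are equivalences.
\end{theorem}
\begin{proof}
If $\cD_K$ is pointed, then so is $(\cC\otimes\cD)_K$ by (P2), and hence so is $\cE_K$.
Thus $\cE$ is $S$-pointed.
From now on write $X\boxtimes Y$ for $L(X\boxtimes Y)$.

Let $\cC^S$ be the $G$-$\infty$-category of tuples, so that $(\cC^S)_H=\cC_{\Res_HS}$.
We work in the $G$-$\infty$-category of $G$-functors $\cC^S\times\cD^S\to\cE$, where colimits and indexed coproducts are pointwise.
By hypothesis, the following square is a pushout there:
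\[
\begin{tikzcd}[column sep=large]
\coprod_{a,b}X_a\boxtimes Y_b\arrow[r,"\id\boxtimes W_Y"]\arrow[d,"W_X\boxtimes\id"']&\coprod_a\big(X_a\boxtimes\prod Y\big)\arrow[d]\\
\coprod_b\big(\prod X\big)\boxtimes Y_b\arrow[r]&\big(\prod X\big)\boxtimes\big(\prod Y\big).
\end{tikzcd}
\]
Map the upper right and lower left corners to $\coprod_aX_a\boxtimes Y_a$ by $\coprod_a\id\boxtimes p_a$ and $\coprod_bp_b\boxtimes\id$ respectively.
On the summand $X_a\boxtimes Y_b$ of the upper left corner, both maps restrict to $u_a$ if $a=b$ and to zero otherwise.
Choosing a homotopy between the two restrictions, we obtain a natural transformation of $G$-functors
\[
\gamma_{X,Y}\colon\Big(\prod X\Big)\boxtimes\Big(\prod Y\Big)\longrightarrow\coprod_aX_a\boxtimes Y_a
\]
such that $\gamma\circ(W_X\boxtimes W_Y)$ is the projection onto the diagonal summands.

Fix $t\in S$ and restrict to a subgroup of $G_t$.
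Let $X\to X'$ be the map of tuples which is the identity at $t$ and has $X'_a=0$ for $a\neq t$.
Define $Y\to Y'$ similarly.
For $X'$ and $Y'$, the Wirthm\"uller maps and the diagonal projection are equivalences.
So $\gamma_{X',Y'}$ is a self-equivalence of $X_t\boxtimes Y_t$.
Naturality of $\gamma$ gives
\begin{equation}\label{eq:counit}
\epsilon_t\circ\gamma_{X,Y}=\gamma_{X',Y'}\circ(p_t\boxtimes p_t).
\end{equation}

Now take constant tuples on objects $X$ of $\cC$ and $Y$ of $\cD$, and precompose $\gamma$ with the two diagonals.
This gives a natural transformation $\eta\colon X\boxtimes Y\to\coprod_SX\boxtimes Y$.
By \eqref{eq:counit}, each $\epsilon_t\eta$ is an equivalence.
By (P1) and (P3), restriction along $\cC\times\cD\to\cE$ is fully faithful on cocontinuous endofunctors of $\cE$, over every subgroup.
Hence $\eta$ extends to a transformation $Z\to\coprod_SZ$ on $\cE$, and $\epsilon_t\eta$ remains an equivalence.
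Lemma~\ref{lem:criterion} applies.
\end{proof}

\subsection{The proof of Theorem~\ref{thm:B}}
\begin{lemma}\label{lem:algebraic}
Let $\cC$ be algebraic and $S$-pointed, and let $k\geq0$.
The following are equivalent:
\begin{enumerate}
\item[(a)] for every $S$-tuple $X$, the map $W_X$ is $k$-connected on all values;
\item[(b)] for every $S$-tuple $X$, the map $W_X$ is $k$-connected;
\item[(c)] the $S$-indexed Wirthm\"uller maps of $\tau_{\leq k}\cC$ are equivalences.
\end{enumerate}
The implication \textup{(a)}$\Rightarrow$\textup{(b)} also holds for $k=-1$.
\end{lemma}
\begin{proof}
The values embed $\cC_G$ as a full subcategory of a presheaf $\infty$-category, closed under limits.
This embedding preserves $k$-truncated maps, so (a) implies (b).
Since $\tau_{\leq k}$ inverts $k$-connected maps and $\tau_{\leq k}W_X=W_{\tau_{\leq k}X}$, (b) implies (c).

Assume (c), and let $P$ corepresent one of the values.
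Then $\Map(P,W_X)$ is a $\tau_{\leq k}$-equivalence of spaces, and in particular it is bijective on components.
As a functor of $X$, its target is corepresented by the constant tuple on $P$.
Lifting the universal point gives a section of $\Map(P,W_X)$ for all $X$, by the Yoneda lemma.
So this map is also surjective on $\pi_{k+1}$ at every basepoint, which proves (a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $f$ be a $k$-connected map in $\cC_H$, and let $T\in\cC_H$ be $(k+\ell+2)$-truncated.
The iterated diagonal $T\to T^{S^{\ell+1}}$ is $k$-truncated, so $f$ is left orthogonal to it.
This says that $\Map(f,T)$ is $\ell$-truncated (compare \cite[Prop.~4.2.8]{SY}).

Let $Z\in(\cC\otimes\cD)_H$ be $(k+\ell+2)$-truncated.
For each $Y\in\cD_H$, the functor $\Map(-\boxtimes Y,Z)$ is represented by such an object $T$.
Hence $Z(f)$ is an $\ell$-truncated map of $\cD_H$.
Every $\ell$-connected map $g$ is left orthogonal to $Z(f)$, which means that $Z$ is local for $f\mathbin\square g$.
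Part (1) now follows from Theorem~\ref{thm:core}, applied over each subgroup to each admissible set, with $L=\tau_{\leq k+\ell+2}$.

By \eqref{eq:sketch}, the tensor product of the models of $\TT$ and of $\TT'$ consists of the models of a sketch on $\TT\times\TT'$.
The rest of (2) is Lemma~\ref{lem:algebraic}.
\end{proof}

\subsection{Sharpness}
Let $G=e$, and let $\cC$ consist of the models of a pointed theory with a unital binary operation $\mu$.
Then $W$ sends $\mu(u_1x,u_2y)$ to $(x,y)$, so the Wirthm\"uller maps are $(-1)$-connected.
By induction, Theorem~\ref{thm:B} shows that $\tau_{\leq n-2}(\cC^{\otimes n})$ is semiadditive.

If $\cC$ consists of group objects in spaces, then $\cC^{\otimes n}$ is the $\infty$-category of pointed $(n-1)$-connected spaces.
The range is then the Freudenthal range $[n,2n-2]$.
It cannot be enlarged, because $S^n\vee S^n\to S^n\times S^n$ is not injective on $\pi_{2n-1}$.

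\section{$G$-operads with cancellative support}
We now prove Theorem~\ref{thm:C}.
We first control colors and unary operations, and then the operations of higher arity.

\subsection{Monoids concentrated at $G$}
For a presentable $\infty$-category $\cA$, let $\Mon^\Phi_\cO(\cA)$ consist of the finite-product-preserving functors $X\colon\cO^\otimes\to\cA$ which send all $H$-colors with $H\neq G$ to the terminal object.
Equivalently, $X(x)\simeq\prod_{s\in S^G}X(x_s)$ for $x$ over $S$.
These are the $\cO$-monoids in the $G$-$\infty$-category $\cA^\Phi$ which has value $\cA$ at $G$ and $*$ at proper subgroups.
By (O4),
\begin{equation}\label{eq:phi}
\Mon^\Phi_{\cO\otimes\cP}(\cA)\simeq\Mon^\Phi_\cO\big(\Mon^\Phi_\cP(\cA)\big).
\end{equation}
Call $\cO$ \emph{$I$-unital} if it maps to $\cN_I$ and $\Res_K\cO$ is unital for all $K\in\upsilon(I)$.

\begin{proposition}\label{prop:linear}
Let $I$ be cancellative, let $\cO$ be $I$-unital, and let $\cA$ be presentable and semiadditive.
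Then restriction $\Mon^\Phi_\cO(\cA)\to\Fun(\cO_G,\cA)$ is an equivalence.
\end{proposition}
\begin{proof}
If $G\in\upsilon(I)$, this is (O5), since $\cA^\Phi$ is $G$-semiadditive.
Assume that $G\notin\upsilon(I)$.
Then each $G$-operation has at most one fixed input.
We compute the monad of the functor $\Mon^\Phi_\cO(\cS)\to\Fun(\cO_G,\cS)$, where $\cS$ denotes spaces.
This functor is monadic, as it is conservative and preserves limits and sifted colimits.

Let $j\colon\cQ^\otimes\to\cO^\otimes$ be the wide subcategory lying over the spans $S\leftarrow R\to T$ whose forward leg has singleton fibers over $T^G$.
It contains the inert morphisms, and $j$ preserves finite products.
For $x$ over $S$ and $c\in\cO_G$, we have
\[
\Map_{\cQ^\otimes}(x,c)\simeq\coprod_{s\in S^G}\Map_{\cO_G}(x_s,c).
\]
Hence right Kan extension from the full subcategory $\cO_G\subset\cQ^\otimes$ identifies $\Fun(\cO_G,\cS)$ with $\Mon^\Phi_\cQ(\cS)$.

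Take $Y\in\Mon^\Phi_\cQ(\cS)$.
The left Kan extension $j_!Y$ preserves finite products, being a sifted colimit of corepresentable functors.
If $y$ is an $H$-color with $H\neq G$, then every morphism to $y$ lies in $\cQ^\otimes$, so $j_!Y(y)\simeq Y(y)\simeq*$.
Thus $j_!Y$ is the free object of $\Mon^\Phi_\cO(\cS)$ on $Y$.

Let $c\in\cO_G$.
By the inert-active factorization, $j_!Y(c)$ is the colimit of $Y(x)$ over the $\infty$-category $\cJ$ of operations $x\to c$ and active morphisms of $\cQ^\otimes$ between them.
These morphisms are bijective on fixed points.
So $\cJ=\cJ^0\sqcup\cJ^1$, according to the number of fixed inputs.
On $\cJ^0$ the diagram is constant at a point.

Consider an object $x\to c$ of $\cJ^1$, with fixed input $s$.
If $t$ is another input, then $G_t$ fixes both $s$ and $t$, so $G_t\in\upsilon(I)$ by Lemma~\ref{lem:cancel}.
Thus $x_t$ has a contractible space of constants.
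Inserting these constants gives an active morphism $x_s\to x$, through which every active morphism from a $G$-color to $x$ factors uniquely.
So $x\mapsto x_s$ is right adjoint to the inclusion $(\cO_G)_{/c}\subset\cJ^1$.
The functor $Y$ inverts $x_s\to x$, since this is a section of the projection $x\to x_s$.
Right adjoints are cofinal, so the colimit over $\cJ^1$ is $Y(c)$.

We have shown that the free object on $Y$ has underlying functor $Y\sqcup Y_0$, where $Y_0$ underlies the initial object.
By monadicity \cite[Cor.~4.7.3.16]{HA},
\[
\Mon^\Phi_\cO(\cS)\simeq\Fun(\cO_G,\cS)_{Y_0/}.
\]
The forgetful functor to $\Fun(\cO_G,\cS)$ is therefore an equivalence on pointed objects.
As $\cA$ is pointed, it induces an equivalence on limit-preserving functors out of $\cA^{\mathrm{op}}$.
This is the claim.
\end{proof}

Let $\CMon$ denote the $\infty$-category of $\EE_\infty$-spaces.

\begin{lemma}\label{lem:onecolor}
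Let $e$ be an object of a small $\infty$-category $\cK$.
If evaluation at $e$ is an equivalence $\Fun(\cK,\CMon)\to\CMon$, then $\cK\simeq*$.
\end{lemma}
\begin{proof}
The hypothesis implies that every functor $\cK\to\CMon$ is equivalent to a constant one.
Apply this to the functor $F$ sending $d$ to the free $\EE_\infty$-space on $\Map(c,d)$.
Since $F(d)\simeq F(c)\neq0$, the space $\Map(c,d)$ is nonempty.
The map $\Map(c,d)\to F(d)$ given by $f\mapsto f_*(\id_c)$ is nullhomotopic, and it is the inclusion of a union of components.
So $\Map(c,d)$ is contractible for all $c$ and $d$.
\end{proof}

Let $\Xi\colon\Op\to\Op_G$ be pullback along $(-)^G\colon\Span(\FF_G)\to\Span(\FF)$.
It preserves limits.
It also carries bifunctors to bifunctors, since fixed points preserve products.
A map $\cO\to\Xi\cQ$ and a $\cQ$-monoid in $\cA$ determine an object of $\Mon^\Phi_\cO(\cA)$.

If $\cA$ is semiadditive, each $M\in\cA$ is a commutative monoid.
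We call the resulting object of $\Mon^\Phi_\cO(\cA)$ the \emph{standard monoid} on $M$.
It has value $M$ at every $G$-color, and each $G$-operation acts by summing its fixed inputs.

\begin{lemma}\label{lem:nonstandard}
Suppose that every $G$-operation of $\cO$ has a fixed input, and that some $G$-operation has at least two.
Let $M$ be a nonzero object of a presentable additive $1$-category $\cA$.
Then $\Mon^\Phi_\cO(\cA)$ contains a nonstandard object with value $M$ at every $G$-color.
\end{lemma}
\begin{proof}
The operad $\cO$ maps to $\Xi\cQ$, where $\cQ$ is the nonunital commutative operad.
Give $M$ the $\cQ$-monoid structure whose multiplication $M\times M\to M$ is zero.
An operation with at least two fixed inputs then acts by zero, whereas it acts by a split surjection on the standard monoid.
\end{proof}

\subsection{The proof of Theorem~\ref{thm:C}}
The next result extends the one-color case of \cite[Thm.~D]{St4} to cancellative supports.

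\begin{proposition}\label{prop:dictionary}
Let $\cO$ be weakly reduced with cancellative support $I$.
Then $\uMon_\cO(\uS)$ is algebraic and $I$-pointed, and its admissible Wirthm\"uller maps are $(-1)$-connected.
For $k\geq0$, they are $k$-connected if and only if $\cO$ is $k$-connected.
\end{proposition}
\begin{proof}
By (O4), the free monoid $F(Y)$ on a finite $H$-set $Y$ is the functor on $(\Res_H\cO)^\otimes$ corepresented by $Y$.
So $F(Y)^H$ maps to the groupoid of finite $H$-sets $R$ over $Y$, with fiber $\cO(R)$.
In particular, $F(\emptyset)^K\simeq*$ for $K\in\upsilon(I)$, which gives $I$-pointedness.

Let $S$ be an admissible $H$-set, and let $Y\to S$ be a map of finite $H$-sets.
The Wirthm\"uller map of the tuple $(F(Y_s))$ fits in a square
\[
\begin{tikzcd}[column sep=huge]
F(Y)^H\arrow[r,"W"]\arrow[d]&\prod_{[s]\in S/H}F(Y_s)^{H_s}\arrow[d]\\
(\FF_{H/Y})^\simeq\arrow[r,"R\mapsto(R_s)","\sim"']&\prod_{[s]\in S/H}(\FF_{H_s/Y_s})^\simeq.
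\end{tikzcd}
\]
To see that it commutes, note that the bottom row consists of fixed points of free $\Comm$-monoids.
The $s$-components of both composites come from maps of $\cO$-monoids which include the generators $Y_s$ and send the other generators to the unit.

On the fibers over $R$ we obtain a map $\cO(R)\to\prod_{[s]}\cO(R_s)$.
Since $I$ is cancellative and $S$ is admissible, the source is nonempty if and only if the target is.
If $\cO$ is $k$-connected with $k\geq0$, it follows that $W$ is a $\tau_{\leq k}$-equivalence on $H$-fixed points.
The same holds for the subgroups of $H$, by restriction.
These tuples generate all tuples under sifted colimits, which the source and target of $W$ preserve.
So $\tau_{\leq k}\uMon_\cO(\uS)$ is $I$-semiadditive, and Lemma~\ref{lem:algebraic} shows that the Wirthm\"uller maps are $k$-connected.

Now take $Y=S$.
The generators define a tautological point of the target of $W$.
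It lies over $R=S$, and the fiber of $W$ over it is $\cO(S)$.
By Lemma~\ref{lem:algebraic}, this proves the converse for $k\geq0$.

Finally, for any tuple $X$, each point of $(\prod X)^H$ is the image of the tautological point under a map of tuples.
Since $\cO(S)\neq\emptyset$, the map $W_X$ is surjective on components of all fixed point spaces.
Hence it is $(-1)$-connected.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
(1) Put $\cQ=\cO\otimes\cP$, which is $I$-unital by (O2) and (O3).
Proposition~\ref{prop:linear} and \eqref{eq:phi} give
\[
\Fun(\cQ_G,\CMon)\simeq\Mon^\Phi_\cO\Mon^\Phi_\cP(\CMon)\simeq\CMon,
\]
where the composite is evaluation at the distinguished color.
So $\cQ_G\simeq*$ by Lemma~\ref{lem:onecolor}.
The same argument applies over each subgroup, so $\cQ$ is weakly reduced.
Its support is $I$, because there are maps $\cO\to\cQ\to\cN_I$.

By (O4) and \eqref{eq:sketch}, we have $\uMon_\cQ(\uS)\simeq\uMon_\cO(\uS)\otimes\uMon_\cP(\uS)$.
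Theorem~\ref{thm:B} and Proposition~\ref{prop:dictionary} now show that $\cQ$ is $(k+\ell+2)$-connected.

(2) Every weakly reduced operad is $(-1)$-connected, so (a) implies (b) by induction.
Assume (b).
For $n\geq2$, the map from the $n$th tensor power of $\cO$ to $\cN_I$ induces an equivalence on the homotopy categories of the total $\infty$-categories.
By (O4), the two operads have the same set-valued monoids, over every subgroup.
This gives (c).

Suppose that (c) holds and (a) fails.
By Lemma~\ref{lem:cancel}, there is a subgroup $K\notin\upsilon(I)$ and an admissible $K$-set with two fixed points.
After restricting, we may assume that all proper subgroups of $K$ lie in $\upsilon(I)$.
Then every $K$-operation has a fixed input, since otherwise we could fill all of its inputs with constants.
Work over $K$, and let $\cA$ be the nonzero additive category obtained by applying $\Mon^\Phi_\cO$ to $\Ab$ a total of $n$ times.
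Passing to abelian group objects in (c) shows that $\Mon^\Phi_\cO(\cA)\to\cA$ is an equivalence.
This contradicts Lemma~\ref{lem:nonstandard}.
\end{proof}

\section{Idempotent $G$-operads}
We now prove Theorem~\ref{thm:A}.
Fix an idempotent $G$-operad $(\cO,e)$, and note that its restrictions to subgroups are idempotent.

A $G$-operad $\cE$ is \emph{$\cO$-local} if $\cE\to\cO\otimes\cE$ is an equivalence.
Local objects are closed under limits and retracts, and every $G$-color of a local object extends to a map from $\cO$.
An \emph{action} of a $G$-operad $\cQ$ with a distinguished color on $\cE$ will mean a map $\cQ\otimes\cE\to\cE$ which restricts to the identity at that color.
If $\cQ$ acts on $\cE$ and there is a map $\cO\to\cQ$ preserving the distinguished colors, then $\cE$ is a retract of $\cO\otimes\cE$, and so is $\cO$-local.

\begin{lemma}\label{lem:unique}
For presentable semiadditive $\cA$, evaluation at $e$ is an equivalence $\Mon^\Phi_\cO(\cA)\to\cA$.
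In particular, every object of $\Mon^\Phi_\cO(\cA)$ is standard.
\end{lemma}
\begin{proof}
The terminal object is local, so $\Comm\simeq\cO\otimes\Comm$.
By Proposition~\ref{prop:linear} we have $\Mon^\Phi_{\Comm}(\cA)\simeq\cA$.
Now apply \eqref{eq:phi}.
\end{proof}

\subsection{Constants and Smith ideals}
Let $\Sm$ be the following operad in sets, with two colors $m$ and $a$.
The \emph{weight} of a list of inputs is the number of entries colored $m$.
For every list of inputs there is exactly one operation with output $a$.
There is exactly one operation with output $m$ if the weight is positive, and none if it is zero.
The algebras over $\Sm$ are the commutative version of the Smith ideals of \cite{Ho}.
We take $m$ as the distinguished color.

Let $\Aff$ have the same colors and the same operations with output $a$.
Its operations with output $m$ are the integral linear forms in the $m$-colored inputs whose coefficients sum to $1$.
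Composition is substitution.
Thus $\Aff$ is a suboperad of the endomorphism operad of the pair $(m,a)=(\ZZ,0)$ in $(\Ab,\times)$.

\begin{lemma}\label{lem:tower}
In $\Op$, the operad $\Aff$ is an iterated limit of operads on which $\Sm$ acts.
\end{lemma}
\begin{proof}
Consider a tree of operations of $\Aff$ whose root is colored $m$ and whose composite has weight $w$.
Every $m$-colored edge is joined to a leaf above it by a path of $m$-colored edges.
This has the following consequence.
\begin{itemize}
\item[$(\dagger)$] Every vertex with output $m$ has weight at most $w$.
If such a vertex $v$ has weight $w\geq2$, then all the others have weight $1$.
In that case the $m$-colored inputs of $v$ correspond bijectively to those of the composite, and the composite has the same linear form as $v$.
\end{itemize}

Let $\Aff_w$ be obtained from $\Aff$ by collapsing each set of operations of weight greater than $w$ to a point.
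By $(\dagger)$ this is a quotient operad.
We have $\Aff_1=\Sm$, and $\Aff=\lim_w\Aff_w$ because each set of operations is eventually constant in $w$.

Fix $w\geq2$.
For a list of inputs of weight $w$, the operations of $\Aff_w$ with output $m$ form a torsor under the group $\Lambda\cong\ZZ^{w-1}$ of forms with coefficient sum zero.
Replace each of these torsors by its action groupoid, and leave the other sets of operations discrete.
Do the same for $\Sm$, with $\Lambda$ acting trivially.
By $(\dagger)$, we obtain operads in groupoids $\Aff_w/\!/\Lambda$ and $B_w=\Sm/\!/\Lambda$.
In both, composition transports elements of $\Lambda$ along the bijections in $(\dagger)$ when the composite has output $m$ and weight $w$, and discards them otherwise.

The action groupoid of a torsor is contractible, so $\Aff_w/\!/\Lambda\simeq\Aff_{w-1}$.
The homotopy fiber of its projection to $B\Lambda$ is the torsor itself.
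Hence there is a pullback of $\infty$-operads
\[
\Aff_w\simeq\Aff_{w-1}\times_{B_w}\Sm.
\]

It remains to let $\Sm$ act on itself and on $B_w$.
Multiply colors by $m\cdot m=m$, with all other products equal to $a$.
For operations $\alpha$ and $\beta$ of $\Sm$, let $\alpha\cdot\beta$ be the unique operation whose inputs and output are the products of those of $\alpha$ and $\beta$.
It exists because weights multiply.
This is a bifunctor, and it defines an action of $\Sm$ on itself.

Extend it to automorphisms of $\beta$ in $B_w$ as follows.
Use the identity of $\Lambda$ if $\alpha$ has output $m$ and weight $1$, and use the trivial homomorphism otherwise.
We must check on automorphisms that
\[
\big(\alpha\circ(\alpha_i)\big)\cdot\big(\beta\circ(\beta_j)\big)=(\alpha\cdot\beta)\circ(\alpha_i\cdot\beta_j).
\]
There is nothing to check unless this operation has output $m$ and weight $w$, and so does $\beta$ or some $\beta_j$.
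In that case $\beta\circ(\beta_j)$ has weight $w$ and $\alpha\circ(\alpha_i)$ has weight $1$.
So $\alpha$ has weight $1$, and the unique $\alpha_i$ with output $m$ has weight $1$.
Both sides are then the transport in $(\dagger)$.
We obtain a strict bifunctor of operads in groupoids, whose nerve is the required action.
\end{proof}

\begin{proposition}\label{prop:constants}
If $\cO$ has a $G$-operation with no fixed inputs, then it has one with output $e$.
\end{proposition}
\begin{proof}
Let $C$ be the collection of $G$-colors which are outputs of operations with no fixed inputs.
Suppose that $C$ is nonempty and $e\notin C$.

If all fixed inputs of a $G$-operation lie in $C$, then so does its output, by composition.
The functor $(\Xi\Sm)^\otimes\to\Span(\FF_G)$ is faithful.
So sending $C$ to $a$ and the other $G$-colors to $m$ defines a map $\cO\to\Xi\Sm$, which preserves the distinguished colors.
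Since $\Xi$ preserves actions and limits, Lemma~\ref{lem:tower} shows that $\Xi\Aff$ is $\cO$-local.

There is therefore a map $\cO\to\Xi\Aff$ sending $e$ to $m$.
It sends $C$ to $a$, because $m$ has no constants in $\Aff$.
Pulling back the $\Aff$-monoid $(\ZZ,0)$ gives an object of $\Mon^\Phi_\cO(\Ab)$ with value $\ZZ$ at $e$ and value $0$ on $C$.
This object is not standard, contradicting Lemma~\ref{lem:unique}.
\end{proof}

\subsection{The proof of Theorem~\ref{thm:A}}
\begin{proof}[Proof of Theorem~\ref{thm:A}]
Let $I$ be cancellative.
By Theorem~\ref{thm:C}(1), $\cN_I\otimes\cN_I$ is weakly reduced with support $I$, and its nonempty structure spaces are contractible.
So $\cN_I\to\cN_I\otimes\cN_I$ is an equivalence.

Conversely, let $(\cO,e)$ be idempotent.
Let $\upsilon$ be the collection of subgroups $K$ such that some $K$-color has a constant.
It is closed under conjugation and passage to subgroups.

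\emph{Step 1: $\Res_K\cO$ is unital for all $K\in\upsilon$.}
We induct on $|K|$.
By Proposition~\ref{prop:constants} over $K$, some $K$-operation with output $e$ has no fixed inputs.
By induction, all of its inputs can be filled with constants, so $e$ has a constant over $K$.
This gives a map $\EE_0\to\Res_K\cO$ preserving the distinguished colors.
An idempotent operad acts on itself, so $\Res_K\cO$ is $\EE_0$-local.
By (O3), it is unital.

\emph{Step 2: $\cO$ is $J$-unital for a cancellative $J$.}
Let $\cK$ be the set of minimal subgroups outside $\upsilon$, and let $K\in\cK$.
Every $K$-operation has a fixed input, since otherwise Step 1 would let us fill its inputs and produce a constant.
By Lemmas~\ref{lem:nonstandard} and~\ref{lem:unique} over $K$, no $K$-operation has two fixed inputs.
So $\cO$ maps to $\cN_J$, where $J=I(\cK)$ is as in Example~\ref{ex:IK}.
Since $\upsilon(J)=\upsilon$, Step 1 shows that $\cO$ is $J$-unital.

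\emph{Step 3: $\cO$ is weakly reduced with cancellative support.}
Let $H\leq G$.
By Proposition~\ref{prop:linear} and Lemma~\ref{lem:unique} over $H$, evaluation at $e$ is an equivalence $\Fun(\cO_H,\CMon)\to\CMon$.
So $\cO_H\simeq*$ by Lemma~\ref{lem:onecolor}, and $\cO$ is weakly reduced.
Its support $I$ is contained in $J$ and has the same unit family.
By Lemma~\ref{lem:cancel}, $I$ is cancellative.

\emph{Step 4: $\cO\simeq\cN_I$.}
If $\cO$ is $k$-connected, then $\cO\simeq\cO\otimes\cO$ is $(2k+2)$-connected by Theorem~\ref{thm:C}(1).
Starting from $k=-1$, we find that all nonempty structure spaces of $\cO$ are contractible.
\end{proof}

\section{Corollaries}
\subsection{Smashing localizations and Corollary~\ref{cor:D}}
\begin{proof}[Proof of Corollary~\ref{cor:D}]
(1) Let $G=e$ and let $I$ be cancellative.
If a set with at least two elements is admissible, then so is $\emptyset$.
Hence a two-element set is admissible, and then so is every finite set.
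Otherwise, the admissible sets are $\{*\}$ or $\{\emptyset,*\}$.

(2) Let $I$ be cancellative, and let $S=S'\sqcup H/K$, where $S'$ contains another copy of $H/K$.
We claim that $S$ is admissible if and only if $S'$ and $2\cdot*_K$ are.
For ``if,'' use the fold map $S\to S'$.
For ``only if,'' Lemma~\ref{lem:cancel} gives $K\in\upsilon(I)$, so the inclusions $S'\subset S$ and $2\cdot*_K\subset\Res_KS$ have admissible fibers.
Thus $I$ is determined by the admissibility of the sets $2\cdot*_K$ and of the sets with no repeated orbits.
There are finitely many of these.

The tensor product $\cN_I\otimes\cN_J$ is idempotent, so it is a weak $\cN_\infty$-operad.
It receives maps from $\cN_I$ and $\cN_J$, and it maps to $\cN_{I\vee J}$ by (O2).
So it is $\cN_{I\vee J}$.

(3) The admissible $G$-sets for $I(\{G\})$ are those with exactly one fixed point.
For $G\neq e$ they include $*\sqcup G/e$, but neither $\emptyset$ nor $G/e$.

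(4) By definition, $p$ divides $|M|$ but does not divide $|M\cap gMg^{-1}|$ for $g\notin M$.
Such an $M$ contains a Sylow $p$-subgroup of $G$.
So each subgroup of order $p$ fixes exactly one point of $G/M$.
Take $I(\cK)$, where $\cK$ is the set of subgroups of order $p$.
\end{proof}

\subsection{Regular slices and Theorem~\ref{thm:E}}
We need an unstable, relative form of the criterion of \cite{HY}.

\begin{lemma}\label{lem:cells}
Let $n\geq1$ and $d\geq-1$, and put $m_H=\lceil n/|H|\rceil$.
Let $f\colon A\to B$ be a map of pointed $G$-spaces such that, for all $H$, the space $B^H$ is connected and $f^H$ is $(m_H-2)$-connected.
Let $Z$ be a pointed $G$-space such that every $\Map^H_*(S^{m_H\rho_H},Z)$ is $d$-truncated.
Then $\Map^G_*(f,Z)$ is $d$-truncated.
\end{lemma}
\begin{proof}
Apply the small object argument to factor $f$ as $A\to B'\to B$.
Here $B'$ is obtained by attaching cones on the spaces $G_+\wedge_HS^{m_H\rho_H-1+j}$ with $j\geq0$, and the fiber $F$ of $B'\to B$ satisfies $\Map^H_*(S^{m_H\rho_H-1},F)\simeq*$ for all $H$.
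The $K$-fixed points of the attaching spaces are wedges of spheres of dimension at least $m_K-1$.
So $A^K\to(B')^K$ is $(m_K-2)$-connected, and by cancellation $F^K$ is $(m_K-2)$-connected.

Suppose inductively that $F^K\simeq*$ for all proper subgroups $K<H$.
Then
\[
\Omega^{m_H-1}F^H\simeq\Map^H_*(S^{m_H\rho_H-1},F)\simeq*,
\]
so $F^H\simeq*$.
As each $B^H$ is connected, we conclude that $B'\simeq B$.

Attaching one of the cones changes the space of maps to $Z$ by a map whose nonempty fibers are $\Omega^j\Map^H_*(S^{m_H\rho_H},Z)$.
The lemma follows, since $d$-truncated maps are closed under products, base change and limits of towers.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:E}]
Let $\cC_H$ consist of the pointed $H$-spaces $X$ such that $X^K$ is $(\lceil k/|K|\rceil-1)$-connected for all $K\leq H$.
These conditions are accessible, and are preserved by colimits, restriction, induction and indexed products.
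So $\cC$ is a pointed presentable $G$-$\infty$-category.
Put $\cD=\uMon_\cO(\uS)$, so that $\cC\otimes\cD\simeq\uMon_\cO(\cC)$ by \eqref{eq:sketch}.
Let $\cE$ be the localization which kills the free monoids on $S^{m\rho_H}$ for $m|H|>2k+d$.
It consists of the $\cO$-monoids in slice degrees $[k,2k+d]$.
We verify the hypothesis of Theorem~\ref{thm:core} for each admissible $H$-set $S$.

For an $S$-tuple $X$ in $\cC$ and $K\leq H$, the map $W_X^K$ is the inclusion
\[
\bigvee_{s\in S^K}X_s^K\longrightarrow\prod_{[s]\in S/K}X_s^{K_s}.
\]
Choose CW models for the factors with one $0$-cell and all other cells of dimension at least $k/|K_s|$.
A cell outside the wedge involves positive-dimensional cells of two fixed factors, or a positive-dimensional cell of a factor with $|K_s|\leq|K|/2$.
In both cases its dimension is at least $2k/|K|$.
So $W_X$ satisfies the hypothesis on $f$ in Lemma~\ref{lem:cells}, with $n=2k$.

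Let $Z\in\cE_H$, let $K\leq H$, and suppose that $m|K|\geq2k$.
Apply Lemma~\ref{lem:cells} over $K$ to the map $*\to S^{m\rho_K+d+1}$, with $n=2k+d+1$ and with $-1$ in place of $d$.
This gives $\Omega^{d+1}\Map^K_*(S^{m\rho_K},Z)\simeq*$.
Since $\Map^K_*(S^{m\rho_K},Z)$ is a loop space, it is $d$-truncated.

A second application of Lemma~\ref{lem:cells} shows that $\Map^K_*(W_X,Z)$ is $d$-truncated for all $K\leq H$.
In the notation of (P2), this says that $Z(W_X)$ is a $d$-truncated map of $\cD_H$.
By Proposition~\ref{prop:dictionary}, each $W_Y$ in $\cD$ is $d$-connected, so $Z$ is local for $W_X\mathbin\square W_Y$.
Theorem~\ref{thm:core} now shows that $\cE$ is $I$-semiadditive.

By (O5), the forgetful functor $\uMon_{\cN_I}(\cE)\to\cE$ is an equivalence.
Its source consists of the $(\cN_I\otimes\cO)$-monoids in slice degrees $[k,2k+d]$.
Finally, $\cN_I\otimes\cO\simeq\cN_I$ by Theorem~\ref{thm:C}(1).
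\end{proof}

\end{document}
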